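# Riemann–Roch and Vanishing for Arakelov Divisors without Poisson Summation

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Under the analogy between curves over finite fields and number fields, the number of sections of a line bundle corresponds to the value of a theta series. Van der Geer and Schoof [GS] made this the definition of a number $h^0(D)$ for every Arakelov divisor $D$ of a number field $F$. The central result of their paper is the Riemann–Roch theorem [GS, Prop. 1]
$$
h^0(D)-h^0(\kappa-D)=\deg(D)-\tfrac12\log|\Delta| .
$$
Its companion is a vanishing theorem [GS, Prop. 2 and Cor. 1], which bounds $h^0(D)$ in terms of the shortest section of $D$ and shows that it decays doubly exponentially as $\deg(D)\to-\infty$. In this note we prove both in full. Apart from the dictionary between divisors and lattices, we need only the Gaussian integral and the parallelogram law.

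The Riemann–Roch theorem is Hecke's theta relation [H]. In [GS], as in Tate's thesis [T] and Bost's book [Bt], it is deduced from the Poisson summation formula. The substantial step in the proof of that formula is the representation of a periodic function by its Fourier series, which rests on a completeness theorem such as Fejér's or that of Stone and Weierstrass. For the theta function in one variable, Couwenberg [C] uses instead the heat equation and a uniqueness property. Borisov [Bo] obtains the theorem from Pontryagin duality for convolution structures.

We show that no completeness, uniqueness or inversion theorem is needed. Both sides of the formula change sign when $D$ is replaced by $\kappa-D$, so it suffices to prove an inequality. That inequality is Bessel's: it says that the integral of a certain square is non-negative. Integrating the square of a periodized function is an idea of Siegel [S], who combined it with Parseval's identity. Turning an inequality into an equality by exchanging $D$ and $\kappa-D$ is familiar from the theory of curves. Our observation is that the second device makes Parseval's identity unnecessary in the first.

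The proof of the vanishing theorem in [GS] depends on the compactness of ${\rm Pic}^{(0)}(F)$, which is obtained there from the zeta function, and it gives no explicit constant. Groenewegen [Gr] and Bost [Bt, §§2.6–2.7] avoid compactness and obtain explicit constants. They count lattice points in balls by a volume argument, sum by parts, and estimate the resulting integral. We replace these three steps by one application of the parallelogram law in each coset of $2L$ in a lattice $L$. The compactness of ${\rm Pic}^{(0)}(F)$ then follows in a few lines.

Section 2 fixes the notation and translates divisors into lattices. Section 3 contains the proof of the Riemann–Roch theorem, and section 4 that of the vanishing theorem.

## 2. Divisors and Lattices

The material in this section is standard. Let $V$ be a Euclidean space of dimension $n\ge1$ and let $L\subset V$ be a lattice of rank $n$. We write $\lambda(L)$ for the length of its shortest non-zero vectors and put
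$$
\theta(L)=\sum_{v\in L}e^{-\pi|v|^2}.
$$
The sum is finite, since $|v|^2\ge a\sum m_i^2$ for some $a>0$, where the $m_i$ are the coordinates of $v$ in a fixed basis of $L$. The dual basis spans the dual lattice $L^*=\{w\in V:\langle L,w\rangle\subset{\bf Z}\}$. Hence $L^{**}=L$ and ${\rm covol}(L^*)={\rm covol}(L)^{-1}$.

Let $F$ be a number field of degree $n$, with discriminant $\Delta$ and different $\partial$. An *Arakelov divisor* is a finite sum $D=\sum_Px_PP+\sum_\sigma x_\sigma\sigma$ over the finite and infinite primes, with $x_P\in{\bf Z}$ and $x_\sigma\in{\bf R}$. Its ideal, norm and degree are
$$
I=\prod_PP^{-x_P},\qquad N(D)=N(I)^{-1}\prod_\sigma e^{x_\sigma},\qquad \deg(D)=\log N(D).
$$
The *canonical divisor* $\kappa$ has ideal $\partial^{-1}$ and all $x_\sigma=0$.

Put $n_\sigma=1$ for real $\sigma$ and $n_\sigma=2$ for complex $\sigma$. We give $V={\bf R}^{r_1}\times{\bf C}^{r_2}$ the scalar product $\langle z,z'\rangle=\sum_\sigma n_\sigma{\rm Re}(z_\sigma\overline{z'_\sigma})$ and embed $F$ in $V$ by
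$$
j_D(f)=\big(e^{-x_\sigma/n_\sigma}\sigma(f)\big)_\sigma .
$$
Then $|j_D(f)|$ is the norm $\|f\|_D$ of [GS]. The lattice of $D$ is $L_D=j_D(I)$, and by definition
$$
k^0(D)=\theta(L_D),\qquad h^0(D)=\log k^0(D).
$$

We need three facts about $L_D$. The first is
$$
{\rm covol}(L_D)=\sqrt{|\Delta|}\,/\,N(D).\tag{1}
$$
Indeed, let $f_1,\dots,f_n$ be a ${\bf Z}$-basis of $I$ and let $A=(\tau(f_i))_{i,\tau}$, where $\tau$ runs over the embeddings $F\to{\bf C}$. If all $x_\sigma$ vanish, the Gram matrix of $L_D$ is $A\overline A^{\,t}$, so the covolume is $|\det A|=N(I)\sqrt{|\Delta|}$. In general the scaling in $j_D$ multiplies this by $\prod e^{-x_\sigma}$.

The second is
$$
k^0(\kappa-D)=\theta(L_D^*).\tag{2}
$$
The ideal of $\kappa-D$ is $\partial^{-1}I^{-1}$, which by the definition of the different is the dual of $I$ for the trace form. Since $\langle j_D(f),\overline{j_{\kappa-D}(f')}\rangle={\rm Tr}(ff')$, complex conjugation maps $L_{\kappa-D}$ isometrically onto $L_D^*$.

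The third, which occurs in the proof of [GS, Cor. 1], is
$$
\lambda(L_D)^2\ge n\,N(D)^{-2/n}.\tag{3}
$$
For $0\ne f\in I$ we have $|N(f)|\ge N(I)$, so the inequality between the arithmetic and geometric means gives
$$
\|f\|_D^2=\sum_\sigma n_\sigma e^{-2x_\sigma/n_\sigma}|\sigma(f)|^2
\ge n\Big(|N(f)|\prod_\sigma e^{-x_\sigma}\Big)^{2/n}\ge n\,N(D)^{-2/n}.
$$

## 3. The Riemann–Roch Theorem

For $w\in V$ put $e_w(x)=e^{2\pi i\langle x,w\rangle}$. We use the Gaussian integral
$$
\int_Ve^{-\pi t|x|^2}e_w(x)\,dx=t^{-n/2}e^{-\pi|w|^2/t}\qquad(t>0).\tag{4}
$$
In orthonormal coordinates this reduces to the case $n=1$. There the integral $J(w)$ satisfies $J(0)=t^{-1/2}$, and integration by parts gives $J'(w)=-(2\pi w/t)J(w)$.

**Proposition 1.** (Riemann–Roch) *Every lattice $L$ satisfies $\theta(L^*)={\rm covol}(L)\,\theta(L)$. In particular, for every Arakelov divisor $D$ of a number field of discriminant $\Delta$,*
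$$
h^0(D)-h^0(\kappa-D)=\deg(D)-\tfrac12\log|\Delta| .
$$

**Proof.** Let $c={\rm covol}(L)$ be the volume of the torus $T=V/L$, and put
$$
g(x)=2^{n/2}e^{-2\pi|x|^2},\qquad G(x)=\sum_{v\in L}g(x+v).
$$
The translates of a fundamental domain tile $V$. Therefore $\int_TG\phi=\int_Vg\phi$ for every measurable $L$-periodic function $\phi$ that is bounded or non-negative. Taking $\phi=e_w$ with $w\in L^*$, we get from (4)
$$
a_w:=\int_TG\,e_w=e^{-\pi|w|^2/2}.
$$
Next take $\phi=G$. Since $2|x|^2+2|x+v|^2=|v|^2+4|x+v/2|^2$, we get
$$
\int_TG^2=\sum_{v\in L}\int_Vg(x)g(x+v)\,dx
=\sum_{v\in L}e^{-\pi|v|^2}\int_V2^ne^{-4\pi|x+v/2|^2}dx=\theta(L).
$$
Translation by $y$ shows that $\int_Te_w=e_w(y)\int_Te_w$ for all $y\in V$, so $\int_Te_w=0$ for $0\neq w\in L^*$. Thus the $e_w$ are orthogonal on $T$, with $\int_T|e_w|^2=c$. For every finite set $S\subset L^*$, expanding the square now gives
$$
0\le\int_T\Big|G-\frac1c\sum_{w\in S}a_we_w\Big|^2=\theta(L)-\frac1c\sum_{w\in S}e^{-\pi|w|^2}.
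$$
Hence $\theta(L^*)\le c\,\theta(L)$. This holds for every lattice. Applied to $L^*$ it reads $\theta(L)\le c^{-1}\theta(L^*)$, and so we have equality.

For the second statement take $L=L_D$, substitute (1) and (2), and take logarithms. ∎

**Remark.** Since $L$ is arbitrary, Proposition 1 includes the Riemann–Roch theorem for Arakelov bundles $M$ of higher rank [GS, §8]. There $\kappa\otimes M^\vee$ is the dual lattice of $M$, and $\chi(M)=-\log{\rm covol}(M)$.

## 4. The Vanishing Theorem

On a curve, a divisor of negative degree has no non-zero sections. For a number field, (3) says that it has no short ones. It remains to show that the long sections together contribute little to $k^0(D)$.

We sort the vectors of $L$ modulo $2L$, as Minkowski and Voronoi [V] did to bound the number of facets of a parallelohedron. Regev and Stephens-Davidowitz [RS] use the same decomposition, with the parallelogram law, to prove a different inequality for Gaussian sums.

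**Lemma.** *Let $L$ be a lattice of rank $n$ and let $\lambda=\lambda(L)$. Then*
$$
\theta(L)-1\le2^ne^{-\pi\lambda^2}\big(\theta(L)+1\big).
$$
*In particular, $\theta(L)\le2$ whenever $\lambda^2\ge n$.*

**Proof.** Let $C$ be one of the $2^n$ cosets of $2L$ in $L$, and let $y$ be a shortest vector in $C$. For $x\in C$ with $x\ne y$, the vectors $(x-y)/2$ and $(x+y)/2$ lie in $L$, and the first is not zero. Therefore
$$
|x|^2\ \ge\ \frac{|x|^2+|y|^2}2\ =\ \Big|\frac{x-y}2\Big|^2+\Big|\frac{x+y}2\Big|^2\ \ge\ \lambda^2+\Big|\frac{x+y}2\Big|^2 .
$$
The map $x\mapsto(x+y)/2$ is injective, so these $x$ contribute at most $e^{-\pi\lambda^2}\theta(L)$ to the sum $\theta(L)-1=\sum_{x\ne0}e^{-\pi|x|^2}$. The vector $y$, if it is not zero, contributes at most $e^{-\pi\lambda^2}$. Adding over the cosets gives the inequality.

If $\lambda^2\ge n$, then $2^ne^{-\pi\lambda^2}\le(2e^{-\pi})^n<\frac13$. Hence $3(\theta(L)-1)\le\theta(L)+1$, that is, $\theta(L)\le2$. ∎

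**Proposition 2.** *Let $D$ be any Arakelov divisor of a number field of degree $n$, and let $f_0$ be a shortest non-zero element of its ideal. Then*
$$
k^0(D)-1\le3\cdot2^n\max(1,N(D))\;e^{-\pi\|f_0\|_D^2}.
$$

**Proof.** Put $L=L_D$ and define $t\ge1$ by $t^n=\max(1,N(D))$. By (3) we have $\lambda(tL)^2\ge n$, so $\theta(tL)\le2$ by the Lemma. The dual of $tL$ is $t^{-1}L^*$, and $\theta(L^*)\le\theta(t^{-1}L^*)$ term by term. By Proposition 1 this means that $\theta(L)\le t^n\theta(tL)$. Thus $\theta(L)+1\le3t^n$, and the Lemma applied to $L$ gives the result. ∎

The comparison of $L$ with $tL$ by duality is well known; see [Ba] and the proof of [GS, Prop. 3].

We now obtain Proposition 2 and Corollary 1 of [GS], with an explicit constant.

**Corollary 1.** *Let $\beta=3\cdot2^n\sqrt{|\Delta|}$. If $\deg(D)\le\frac12\log|\Delta|$, then*
$$
h^0(D)<k^0(D)-1\le\beta\,e^{-\pi\|f_0\|_D^2}\le\beta\exp\big(-\pi n\,e^{-2\deg(D)/n}\big).
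$$

**Proof.** The first inequality is $\log k<k-1$ for $k>1$. The second follows from Proposition 2, because $\max(1,N(D))\le\sqrt{|\Delta|}$. The third is (3). ∎

**Remark.** For $\deg(D)\le0$ the constant in Proposition 2 is $3\cdot2^n$, while that in [Bt, §2.7] is $3^n(1-\frac1{2\pi})^{-1}$. Banaszczyk's tail estimate [Ba] resembles the Lemma in having $\theta(L)$ on both sides. However, its factor $(2\pi e\lambda^2/n)^{n/2}$ in place of $2^n$ grows with $\lambda$, so it does not give Corollary 1.

Finally we recover the compactness theorem on which the original proof was based. The principal divisor of $f\in F^*$ is
$$
(f)=\sum_P{\rm ord}_P(f)\,P-\sum_\sigma n_\sigma\log|\sigma(f)|\,\sigma .
$$
It has degree zero. We write ${\rm Pic}^{(d)}(F)$ for the space of divisors of degree $d$ modulo principal divisors. As for a curve over a finite field, the point is that in large degree every class has a nearly effective representative.

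**Corollary 2.** *The group ${\rm Pic}^{(0)}(F)$ is compact.*

**Proof.** It suffices to treat the translate ${\rm Pic}^{(d)}(F)$ with $d=\log(2\sqrt{|\Delta|})$. For $D$ of degree $d$, Proposition 1 gives $k^0(D)=2k^0(\kappa-D)>2$. By the Lemma there is a non-zero $f\in I$ with $\|f\|_D^2<n$. The coefficients of $D+(f)=\sum y_PP+\sum y_\sigma\sigma$ then satisfy $y_P\ge0$ and $\sum n_\sigma e^{-2y_\sigma/n_\sigma}<n$, and hence $y_\sigma\ge-\log n$.

Consider all divisors of degree $d$ with $y_P\ge0$ and $y_\sigma\ge-\log n$. They satisfy $\sum y_P\log N(P)\le d+n\log n$, so only finitely many finite parts occur. For each of these, the vector $(y_\sigma)$ ranges over a closed bounded set. These divisors therefore form a compact set, and it maps onto ${\rm Pic}^{(d)}(F)$. ∎

## References

[Ba] W. Banaszczyk: New bounds in some transference theorems in the geometry of numbers. *Math. Ann.* **296** (1993), 625–635.

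[Bo] A. Borisov: Convolution structures and arithmetic cohomology. *Compositio Math.* **136** (2003), 237–254; arXiv:math/9807151.

[Bt] J.-B. Bost: *Theta Invariants of Euclidean Lattices and Infinite-Dimensional Hermitian Vector Bundles over Arithmetic Curves.* Progress in Math. **334**, Birkhäuser, 2020. Section numbers refer to arXiv:1512.08946.

[C] W. Couwenberg: A simple proof of the modular identity for theta functions. *Proc. Amer. Math. Soc.* **131** (2003), 3305–3307.

[GS] G. van der Geer, R. Schoof: Effectivity of Arakelov divisors and the theta divisor of a number field. *Selecta Math. (N.S.)* **6** (2000), 377–398; arXiv:math/9802121.

[Gr] R. P. Groenewegen: An arithmetic analogue of Clifford's theorem. *J. Théor. Nombres Bordeaux* **13** (2001), 143–156.

[H] E. Hecke: Über die Zetafunktion beliebiger algebraischer Zahlkörper. *Nachr. Ges. Wiss. Göttingen* (1917), 77–89.

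[RS] O. Regev, N. Stephens-Davidowitz: An inequality for Gaussians on lattices. *SIAM J. Discrete Math.* **31** (2017), 749–757; arXiv:1502.04796.

[S] C. L. Siegel: Über Gitterpunkte in convexen Körpern und ein damit zusammenhängendes Extremalproblem. *Acta Math.* **65** (1935), 307–323.

[T] J. Tate: Fourier analysis in number fields and Hecke's zeta-functions. Thesis, Princeton, 1950. In: J. W. S. Cassels, A. Fröhlich (eds.), *Algebraic Number Theory*, Academic Press, 1967.

[V] G. Voronoi: Nouvelles applications des paramètres continus à la théorie des formes quadratiques. Deuxième mémoire. *J. reine angew. Math.* **134** (1908), 198–287.
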